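\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
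\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\sHom}{\mathcal{H}om}

\title[The optimal range for intersection de Rham complexes]{The optimal range for intersection de Rham complexes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of validity of the intersection cohomology theory of Sheng--Zhang, for a $W_2$-liftable normal crossing pair of dimension $n$ in characteristic $p$ and coefficients of level $\ell<p$. We prove: a) the de Rham--Higgs comparison for intersection complexes, without truncation if $n+\ell\le p$, and in any $p-\ell$ consecutive degrees for all $n$; b) $E_1$-degeneration and Kodaira--Saito vanishing for periodic bundles if $n+\ell\le p$; c) for simple normal crossings, Kodaira--Saito vanishing for the intersection complex of every semistable Higgs bundle with vanishing Chern classes and rank at most $p+1-n$; d) the failure of comparison, degeneration and vanishing for every triple $(p,n,\ell)$ with $n+\ell>p$, already for periodic bundles of rank $\ell+1$ on projective varieties which lift to the Witt vectors.
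\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hodge theory modulo $p$ works when $p$ is large compared with the dimension of the variety and the level of the coefficients. In this paper we find out exactly how large $p$ has to be for intersection cohomology.

Let $k$ be a perfect field of characteristic $p$, $X$ a smooth variety of dimension $n\ge1$ over $k$, and $D\subset X$ a reduced normal crossing divisor. Fix a lifting of $(X,D)$ to $W_2(k)$. Let $F:X\to X'$ be the relative Frobenius and $C^{-1}$ the inverse Cartier transform of Ogus--Vologodsky \cite{OV} and Schepler \cite{Sc}. Sheng and Zhang defined a subcomplex $\Omega^*_{int}$ of a logarithmic de Rham or Higgs complex, modelled on the intersection complex of Kashiwara--Kawai, and proved the following.

\begin{theorem}[Sheng--Zhang {\cite[Theorem A]{SZ}}]\label{SZ}
Let $(E,\theta)$ be a logarithmic Higgs module on $X'$, nilpotent of level $\le\ell\le p-1$, and let $(H,\nabla)=C^{-1}(E,\theta)$. Then
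$$
\tau_{<p-\ell}F_*\Omega^*_{int}(H,\nabla)\cong\tau_{<p-\ell}\Omega^*_{int}(E,\theta)\quad\text{in }D(X').
$$
\end{theorem}

This compares the whole complexes when $n+\ell\le p-1$. From it they deduced $E_1$-degeneration and Kodaira--Saito vanishing for periodic bundles of rank at most $p-n$ \cite[Theorems B, C]{SZ}.

More is known for trivial coefficients. Deligne--Illusie \cite{DI} reach $n=p$ by duality. Drinfeld, Bhatt--Lurie \cite{BL} and Li--Mondal \cite{LM} decompose the de Rham complex in any $p$ consecutive degrees (see also Achinger--Suh \cite{AS}), and Petrov \cite{Pe} shows that degeneration can fail for $n=p+1$. With coefficients, Zhang \cite{Zh} obtained the comparison in any two consecutive degrees when $\ell<p-2$, and in all degrees when the logarithmic cotangent bundle is a direct sum of bundles of rank $<p-\ell$. He asked whether it always holds in $p-\ell$ consecutive degrees \cite[Question 1.1]{Zh}. Our first result gives a positive answer for intersection complexes. (His question also allows exponential twists and Kontsevich complexes, which we do not treat.)

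\begin{theoremA}[Corollary \ref{comparison int}]
Let $(E,\theta)$ and $(H,\nabla)$ be as in Theorem \ref{SZ}.
\begin{itemize}
\item[(i)] If $n+\ell\le p$, then $F_*\Omega^*_{int}(H,\nabla)\cong\Omega^*_{int}(E,\theta)$ in $D(X')$.
\item[(ii)] For every $n$ and all $a\le b$ with $b-a<p-\ell$,
$$
\tau_{[a,b]}F_*\Omega^*_{int}(H,\nabla)\cong\tau_{[a,b]}\Omega^*_{int}(E,\theta)\quad\text{in }D(X').
$$
\end{itemize}
\end{theoremA}

This is a special case of Theorem \ref{comparison}, which allows non-nilpotent residues and applies to every subcomplex stable under regular forms and logarithmic contractions. The proof does not use the explicit $\infty$-homotopy of \cite{SZ}. We consider instead one complex of universal maps from Higgs complexes to de Rham complexes. Locally it is the tensor product of the de Rham complex \emph{without poles} and a truncated Koszul complex. The comparison is a hypercohomology class of this complex, and each obstruction to its existence dies when the level is lowered by one.

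By the \emph{level} of a periodic de Rham or Higgs bundle we mean the largest level of the Higgs bundles in its periodic flow. It is smaller than the rank.

\begin{theoremB}[Theorem \ref{periodic}]
Let $X$ be proper and let $(H,\nabla,Fil)$ be a periodic de Rham bundle of level $\ell$ with $n+\ell\le p$; for instance, let $n+\rank H\le p+1$. Then the spectral sequence of the filtered complex $\Omega^*_{int}(H,\nabla)$ degenerates at $E_1$.
\end{theoremB}

Arapura's vanishing theorem \cite{Ar} for logarithmic Higgs complexes concerns semistable bundles. Its intersection analogue was proved in \cite{SZ} only for periodic ones, because the intersection adaptedness theorem was not available beyond them. Adaptedness is indeed false in general (see \S\ref{ss}), but the vanishing theorem is true.

\begin{theoremC}[Theorems \ref{periodic} and \ref{semistable}]
Let $X$ be projective, $L$ an ample line bundle and $(E,\theta)$ a logarithmic Higgs bundle. Then
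$$
\HH^i(X,\Omega^*_{int}(E,\theta)\otimes L)=0,\qquad i>n,
$$
in each of the following cases:
\begin{itemize}
\item[(i)] $(E,\theta)$ is periodic of level $\ell$ and $n+\ell\le p$;
\item[(ii)] $D$ has simple normal crossings, $(E,\theta)$ is slope semistable with vanishing Chern classes, and $n+\rank E\le p+1$.
\end{itemize}
\end{theoremC}

In (ii), neither $\theta$ nor its residues need be nilpotent. The numerical bounds in Theorems A(i), B and C exceed those of \cite{SZ} by one. Our last result shows that nothing more can be gained, for any prime and any level.

\begin{theoremD}[Theorem \ref{counterexample}]
Let $k=\overline{\F}_p$, $0\le\ell\le p-1$ and $n+\ell>p$. There is a smooth projective $n$-fold $X$ which lifts to $W(k)$ and carries, with $D=\emptyset$:
\begin{itemize}
\item[(i)] a periodic Higgs bundle $E$ of rank $\ell+1$ with
$$\dim\HH^{n-1}(X,\Omega^*(C^{-1}E))<\dim\HH^{n-1}(X,\Omega^*(E));$$
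\item[(ii)] a periodic de Rham bundle of rank $\ell+1$ whose spectral sequence does not degenerate at $E_1$;
\item[(iii)] a periodic Higgs bundle $E$ of rank $\ell+1$ and an ample line bundle $L$ with $\HH^{n+1}(X,\Omega^*(E)\otimes L)\ne0$.
\end{itemize}
\end{theoremD}

For $n=p+1-\ell$, part (i) shows that Theorem A(ii) fails for $[a,b]=[0,p-\ell]$. For $\ell=0$, parts (i) and (ii) are due to Petrov \cite{Pe}, by a different method. For $\ell\ge1$ the smallest examples have dimension at most $p$, so the failure is caused by the coefficients. The construction starts from a partial Hasse invariant on a compact Shimura surface at an inert prime. The use of such surfaces as a source of pathologies goes back to Ekedahl and Shepherd-Barron; see \cite{La1}.

Section 2 introduces the subcomplexes that we work with. Section 3 proves the comparison theorem, and Section 4 the degeneration and vanishing theorems. Section 5 constructs the counterexamples. Section 6 gives an application in characteristic zero.

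\section{Subcomplexes of $\lambda$-complexes}

All modules are quasi-coherent. We write $\Omega^i_{\log}=\Omega^i_{X/k}(\log D)$, and $T_{\log}$ for the dual of $\Omega^1_{\log}$. A $\lambda$-connection $(G,\nabla)$ is always integrable and logarithmic along $D$, with $\lambda=1$ (a connection) or $\lambda=0$ (a Higgs field). Its $\lambda$-complex $G\otimes\Omega^*_{\log}$ is denoted by $\Omega^*(G)$.

\subsection{Cartan subcomplexes}
A \emph{chart} is an affine scheme $U$, \'etale over $X$, with an \'etale map $t=(t_1,\dots,t_n):U\to\mathbb A^n$ such that $D|_U=\{t_1\cdots t_n=0\}$. Some $t_i$ may be units, so charts cover $X$. Put $\omega_i=d\log t_i$ and $\xi_i=t_i\partial/\partial t_i$. Let $\iota_i$ be the contraction with $\xi_i$, and let $\nabla_i=\nabla_{\xi_i}$ act on $\Omega^*(G)$ through the coefficients. For $I\subset\{1,\dots,n\}$, let $t_I,\omega_I,\iota_I,\nabla_I$ be the ordered products. On $\Omega^*(G)$ we have
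\begin{equation}\label{cartan formula}
\nabla=\sum_i\omega_i\wedge\nabla_i,\qquad \nabla\iota_i+\iota_i\nabla=\nabla_i .
\end{equation}
By \cite[Proposition 2.5]{SZ}, the intersection complex is given on a chart by
\begin{equation}\label{int}
\Omega^*_{int}(G)=\bigoplus_IG_I\,\omega_I,\qquad G_I=\sum_{J\subset I}t_{I-J}\nabla_JG .
\end{equation}

\begin{definition}
A subcomplex $K\subset\Omega^*(G)$ is a \emph{Cartan subcomplex} if its terms are $\sO_X$-submodules and it is stable under exterior multiplication by $\Omega^1_{X/k}$ and under contraction with $T_{\log}$.
\end{definition}

The complex $\Omega^*(G)$ is a Cartan subcomplex of itself. So is $\Omega^*_{int}(G)$, because $t_iG_I\subset G_{I\cup i}\subset G_I$ for $i\notin I$. By \eqref{cartan formula}, a Cartan subcomplex is stable under every $\nabla_i$.

\subsection{Residue data}
This subsection is used only for Theorem C(ii). Assume that $D=\sum D_i$ has simple normal crossings and that $G$ is a vector bundle. Put $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=X$. We use Zariski charts, numbered so that $D_i=\{t_i=0\}$ on the chart. A subbundle is a locally split subsheaf.

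The operators $\nabla_\xi$, $\xi\in T_{\log}$, act on $G|_{D_I}$. We call a coherent subsheaf of $G|_{D_I}$ \emph{invariant} if they preserve it. For $i\in I$, the operator $\nabla_i$ on $G|_{D_I}$ is the residue $\res_i$ along $D_i$. It is linear, independent of the chart, and commutes with all $\nabla_\xi$. Put $\res_I=\prod_{i\in I}\res_i$.

\begin{definition}
A \emph{residue datum} $V$ for $G$ is a family of invariant subbundles $V_I\subset G|_{D_I}$ with $V_\emptyset=G$ and
$$
\res_i(V_I|_{D_{I\cup i}})\subset V_{I\cup i}\subset V_I|_{D_{I\cup i}}\qquad(i\notin I).
$$
\end{definition}

Contraction with $\xi_i$ is independent of the chart along $D_i$. So we may define
\begin{equation}\label{kernel}
\Omega^a(G,V)=\ker\Big(G\otimes\Omega^a_{\log}\xrightarrow{(\iota_J)}\bigoplus_J(G|_{D_J}/V_J)\otimes\Omega^{a-|J|}_{\log}\Big).
\end{equation}
On a chart, $\Omega^*(G,V)=\bigoplus_IG_I(V)\omega_I$ with
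$$
G_I(V)=\{g\in G:\ g|_{D_J}\in V_J\text{ for all }J\subset I\}.
$$
For $i\notin I$, both $t_i$ and $\nabla_i$ map $G_I(V)$ into $G_{I\cup i}(V)\subset G_I(V)$. Hence $\Omega^*(G,V)$ is a Cartan subcomplex. The next lemma isolates the argument of \cite[Claim 4.10]{SZ}.

\begin{lemma}\label{generation}
On a chart, let $G'_I\subset G_I(V)$ be submodules such that $t_iG'_I\subset G'_{I\cup i}$ for $i\notin I$, and such that every restriction map $G'_I\to V_I$ is onto. Then $G'_I=G_I(V)$ for all $I$.
\end{lemma}

\begin{proof}
Suppose that $g\in G_I(V)$ vanishes on $D_J$ for all $J\subset I$ with $|J|=d+1$. For $d=|I|$ this is no condition. Let $J\subset I$ with $|J|=d$. Since $V_J$ is a subbundle, $g|_{D_J}=t_{I-J}v_J$ with $v_J\in V_J$. Lift $v_J$ to $g_J\in G'_J$. Then $\sum_Jt_{I-J}g_J$ lies in $G'_I$ and agrees with $g$ on every $D_J$ with $J\subset I$, $|J|=d$. We subtract it and repeat. After the step $d=0$ nothing is left.
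\end{proof}

A Griffiths transverse filtration on $G$ is a finite decreasing filtration with $Fil^0=G$ and $\nabla Fil^a\subset Fil^{a-1}\otimes\Omega^1_{\log}$. We filter $\Omega^*(G)$ by $Fil^{a-*}\otimes\Omega^*_{\log}$, and all subobjects carry the induced filtrations. Part (i) below is the description of the intersection complex by residues due to Lin; see \cite[Remark 2.7]{SZ}.

\begin{proposition}\label{residue data}
\begin{itemize}
\item[(i)] If every $V_I=\operatorname{im}(\res_I)$ is a subbundle, then $V$ is a residue datum and $\Omega^*_{int}(G)=\Omega^*(G,V)$.
\item[(ii)] Let $V$ be a residue datum and $Fil$ a Griffiths transverse filtration by subbundles. If every $Gr\,V_I\subset(Gr\,G)|_{D_I}$ is a subbundle, then $Gr\,V$ is a residue datum for the Higgs bundle $Gr\,G$, and
$$Gr\,\Omega^*(G,V)=\Omega^*(Gr\,G,Gr\,V).$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $V_{I\cup i}=\res_i(V_I|_{D_{I\cup i}})$, and the residues commute, so $V$ is a residue datum. Let $J,J'\subset I$. The restriction of $t_{I-J'}\nabla_{J'}g$ to $D_J$ is zero unless $J\subset J'$, and then it lies in $V_J$. Thus $G_I\subset G_I(V)$, and Lemma \ref{generation} applies to $G'_I=G_I$.

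(ii) The map $Gr\,V_I\to(Gr\,G)|_{D_I}$ stays injective after restriction to any subscheme. Hence the $Fil^aV_I$ are subbundles whose formation commutes with restriction, and the conditions on $Gr\,V$ follow from those on $V$.

We apply Lemma \ref{generation} to $Gr(G_I(V))\subset(Gr\,G)_I(Gr\,V)$. It is enough to extend a section $v_I$ of $Fil^aV_I$ over the chart to a section of $Fil^aG\cap G_I(V)$. For this we construct compatible sections $v_J$ of $Fil^aV_J$, $J\subset I$, by descending induction on $J$. The sections $v_{J\cup i}$, $i\in I-J$, glue to a section of $Fil^aV_J$ over the normal crossing divisor $\bigcup_iD_{J\cup i}$ of $D_J$. As the chart is affine, this section extends to $D_J$. The section $v_\emptyset$ is the required one.
\end{proof}

\section{De Rham--Higgs comparison theorem}

Let $\sS=\bigoplus_j\sS^j$ be the symmetric algebra of the logarithmic tangent sheaf of $X'$, and put $R_m=\sS/\sS^{>m}$. A Higgs module of level $\le m$ on $X'$ is the same as an $R_m$-module. On a chart we write $t'_i,\omega'_i,\iota'_i$ for the base changes of $t_i,\omega_i,\iota_i$ to $U'$, and $\theta_i\in\sS^1$ for that of $\xi_i$. Thus $F^*t_i'=t_i^p$.

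\subsection{Splitting modules}
For a connection $(H,\nabla)$, we let $\sS$ act on $F_*H$ through the negative of the $p$-curvature. On a chart $\theta_i$ acts as $\nabla_i-\nabla_i^p$. This action is $\sO_X$-linear and horizontal. We say that $H$ has level $\le\ell$ if it factors through $R_\ell$. Put
$$
\vartheta_i=\theta_i+\theta_i^p+\theta_i^{p^2}+\cdots=u_i\theta_i,\qquad u_i=1+\theta_i^{p-1}+\theta_i^{p^2-1}+\cdots .
$$
These make sense in every $R_m$. The $u_i$ are units, and $\vartheta_i-\vartheta_i^p=\theta_i$. This change of variables comes from the local theory of \cite{Og,OV}.

If $H$ has finite level, the operators $s_i=\nabla_i-\vartheta_i$ are $\sO_{U'}$-linear, commute, and satisfy $s_i^p=s_i$. So $F_*H=\bigoplus_{w\in\F_p^n}H^{(w)}$ on the chart, where $s_i=w_i$ on $H^{(w)}$. We call $w$ the \emph{weight}.

\begin{lemma}\label{weights}
Let $H$ have finite level and let $K\subset\Omega^*(H)$ be a Cartan subcomplex. On a chart, $F_*K$ is the direct sum of its weight subcomplexes $K^{(w)}$, and $K^{(w)}$ is contractible for $w\ne0$.
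\end{lemma}

\begin{proof}
The complex $K$ is stable under $\nabla_i$, hence under $\theta_i$ and $s_i$. The $s_i$ commute with $\nabla$ and with all $\iota_j$. If $w_i\ne0$, then $\nabla_i=w_i+\vartheta_i$ is invertible on $K^{(w)}$, and $\nabla_i^{-1}\iota_i$ is a contracting homotopy by \eqref{cartan formula}.
\end{proof}

The following notion is the logarithmic form of the splitting modules of \cite{OV}.

\begin{definition}
A \emph{splitting module of order $m$} is an invertible $F^*R_m$-module $M$ with a connection whose $p$-curvature induces the given action of $\sS$, together with a horizontal isomorphism $M/\sS^{>0}M\cong(\sO_X,d)$. For $j\le m$ we put $M_j=M/\sS^{>j}M$.
\end{definition}

On a chart there is a standard splitting module $M^t_m$ of every order, namely $F^*R_m$ with $\nabla_i=\nabla_i^{can}+\vartheta_i$.

The lifting of $(X,D)$ gives a global splitting module of order $p-1$. Indeed, recall from \cite{LSZ0} and \cite[\S3.2]{SZ} that $C^{-1}E$ is glued from local copies of $F^*E$ by truncated exponentials of the Higgs field, that is, by sections of $1+F^*\sS^{>0}$. For the Frobenius lifting $t'_i\mapsto t_i^p$ the connection is $\nabla_i=\nabla_i^{can}+\theta_i$. Since $\vartheta_i=\theta_i$ in $R_{p-1}$, the module $M=C^{-1}(R_{p-1})$ is a splitting module, and $C^{-1}E=M\otimes_{F^*R_{p-1}}F^*E$.

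\begin{lemma}\label{local uniqueness}
Let $M,N$ be splitting modules of order $j+1$ on a chart. Every isomorphism $M_j\cong N_j$ lifts to an isomorphism $M\cong N$. In particular, every splitting module of order $m$ on a chart is isomorphic to $M^t_m$.
\end{lemma}

\begin{proof}
The invertible module $\sHom_{F^*R_{j+1}}(M,N)$ has zero $p$-curvature. Lift the given isomorphism to a generator $g$ of it. Then $\nabla g=g\otimes\eta$ for a closed form $\eta=\sum\eta_i\omega_i$ with $\eta_i\in F^*\sS^{j+1}$. This ideal has square zero, so
$$
0=(\nabla_i^p-\nabla_i)g=\big((\nabla_i^{can})^{p-1}\eta_i-\eta_i\big)g .
$$
Hence $\eta$ has no component of weight zero in $\Omega^1(F^*\sS^{j+1},\nabla^{can})$. By Lemma \ref{weights}, $\eta=\nabla^{can}f$ for some $f\in F^*\sS^{j+1}$. The generator $(1-f)g$ is horizontal.
\end{proof}

A \emph{framed chart} is a chart together with an isomorphism $M\cong M^t_m$ of splitting modules.

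\subsection{The complex of universal maps}
Fix a splitting module $M$ of order $m$ on $X$. For $j\le m$, consider the bounded complex of coherent $\sO_{X'}$-modules
$$
\sQ_j=\sHom^*_{R_j}\big(\Omega^*(R_j),F_*\Omega^*(M_j)\big).
$$
Reduction gives maps $\sQ_{j+1}\to\sQ_j$. On a framed chart there is a cocycle $\varphi\in\sQ_j^0$, defined by
$$
\varphi(\omega'_I)=u_I\,\omega_I,\qquad u_I=\prod_{i\in I}u_i .
$$
Let $\Kos_j=\bigoplus_IR_j\,\iota_I$ be the Koszul complex on $U'$ in which $\iota_i$ has degree $-1$ and differential $\vartheta_i$. Koszul complexes enter here for the same reason as derived intersections do in the approach of \cite{ACH} to the theorem of Deligne--Illusie.

\begin{proposition}\label{universal}
On a framed chart, $\alpha\otimes r\iota_I\mapsto r\,\alpha\wedge\iota_I\varphi(\,\cdot\,)$ is an isomorphism of complexes
$$
F_*\Omega^*_{U/k}(\log D)\otimes_{\sO_{U'}}\Kos_j\cong\sQ_j|_{U'} .
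$$
The images of the subcomplexes $F_*\Omega^*_{U/k}\otimes\Kos_j$ descend to a coherent subcomplex $\sP_j\subset\sQ_j$ on $X'$, which depends only on $M_j$.
\end{proposition}

\begin{proof}
The operators $\omega_J\wedge\iota_I$ form a basis of the endomorphisms of the exterior algebra on the $\omega_i$, and the $\varphi(\omega'_I)$ form an $F^*R_j$-basis of $\Omega^*(M_j)$. So the map is bijective. It commutes with the differentials by \eqref{cartan formula} and the identity $\nabla_i\varphi=\vartheta_i\varphi$.

Since $\iota_i\varphi=\varphi u_i\iota'_i$, the element $P=\alpha\otimes r\iota_I$ satisfies
$$
\iota_iP-(-1)^{\deg P}Pu_i\iota'_i=(\iota_i\alpha)\otimes r\iota_I .
$$
A logarithmic form $\alpha$ has no poles if and only if $\iota_i\alpha\equiv0 \bmod t_i$ for all $i$. Therefore a homogeneous section $P$ of $\sQ_j$ lies in $F_*\Omega^*_{U/k}\otimes\Kos_j$ if and only if
\begin{equation}\label{intrinsic}
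\iota_iP\equiv(-1)^{\deg P}Pu_i\iota_i'\pmod{t_i}\qquad\text{for all }i .
\end{equation}
This condition does not involve the frame. Moreover $\xi_i \bmod t_i$ is the residue functional on $\Omega^1_{\log}$ along the branch $\{t_i=0\}$. So $\iota_i$ modulo $t_i$, and $\iota'_i$ and $u_i$ modulo $t_i'$, depend only on that branch. Hence \eqref{intrinsic} is independent of the chart, and \'etale descent applies.
\end{proof}

\begin{lemma}\label{transition}
Let $j<m$. The map $\sH^{-i}(\sP_{j+1})\to\sH^{-i}(\sP_j)$ is zero for $i>0$. For $i=0$ its image on a framed chart is $\sO_{U'}\cdot[\varphi]$.
\end{lemma}

\begin{proof}
By the Cartier isomorphism, $F_*\Omega^*_{U/k}$ is a bounded complex of vector bundles with locally free cohomology. Hence
$$
\sH^{-i}(\sP_j)|_{U'}=\bigoplus_{q\ge0}\Omega^q_{U'/k}\otimes\sH^{-i-q}(\Kos_j),
$$
compatibly with reduction. Write $R_j=\sO_{U'}[\vartheta_1,\dots,\vartheta_n]/(\vartheta)^{j+1}$ and grade it by the degree in $\vartheta$. The Koszul differential raises this degree by one, and the Koszul complex of the polynomial ring has no negative cohomology. So the negative cohomology of $\Kos_{j+1}$ is concentrated in $\vartheta$-degree $j+1$, and it maps to zero in that of $\Kos_j$. The only remaining summand is the one with $i=q=0$, which is $\sO_{U'}\cdot[\varphi]$.
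\end{proof}

\begin{proposition}\label{class}
The local classes $[\varphi]$ glue to a global section $\gamma$ of $\sH^0(\sP_m)$.
\end{proposition}

\begin{proof}
Let $\varphi$ and $\tilde\varphi$ come from two framed charts $t$ and $\tilde t$ on the same $U$. By Lemma \ref{local uniqueness}, the isomorphism $M_m^{\tilde t}\cong M\cong M^t_m$ lifts to $M^{\tilde t}_{m+1}\cong M^t_{m+1}$. Thus both cocycles lift to cocycles of the complex $\sP_{m+1}$ attached to $M^t_{m+1}$ on $U$. Lemma \ref{transition}, applied to this module, gives $[\tilde\varphi]=c[\varphi]$ in $\sH^0(\sP_m)$ with $c\in\sO_{U'}$. Reduce to order zero and evaluate at $1\in R_0$. Coboundaries give $0$, while $\varphi$ and $\tilde\varphi$ both give $1$. Hence $c=1$.
\end{proof}

\subsection{Cartier isomorphism}
Let $H$ be a connection of level $\le\ell\le m$. Its Cartier transform is the $R_\ell$-module
$$
E=C(H)=F_*\sHom_\nabla(M,H)
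$$
of horizontal $\sO_X$-linear maps. Such maps are automatically $\sS$-linear. On a framed chart, $E=\{h:\nabla_ih=\vartheta_ih\text{ for all }i\}=H^{(0)}$. Tensoring with $E$ over $R_\ell$ and composing with the evaluation $F_*M_\ell\otimes_{R_\ell}E\to F_*H$, we get a morphism of complexes
$$
\sP_\ell\otimes_{\sO_{X'}}\Omega^*(E)\to F_*\Omega^*(H),\qquad P\otimes x\mapsto P(x).
$$
For a Cartan subcomplex $K\subset\Omega^*(H)$, let $C(K)\subset\Omega^*(E)$ consist of the sections $x$ such that $P(x)\in F_*K$ for all local sections $P$ of $\sP_\ell$. By construction we have a pairing
\begin{equation}\label{pairing}
\sP_\ell\otimes_{\sO_{X'}}C(K)\to F_*K .
\end{equation}

\begin{proposition}\label{Cartier}
\begin{itemize}
\item[(i)] On a framed chart $C(K)=\varphi^{-1}(F_*K)$. It is a subcomplex, and $\varphi:C(K)\to F_*K$ is a quasi-isomorphism.
\item[(ii)] If $H=M\otimes_{F^*R_m}F^*E$ for an $R_\ell$-module $E$, then $C(H)=E$ and $C(\Omega^*_{int}(H))=\Omega^*_{int}(E)$.
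\end{itemize}
\end{proposition}

\begin{proof}
(i) The complex $K$ is stable under the operators $r\,\alpha\wedge\iota_I$ with $r\in R_\ell$ and $\alpha\in\Omega^*_{U/k}$. So the first assertion follows from Proposition \ref{universal}. The chain map $\varphi$ sends $e\,\omega'_I$ to $u_Ie\,\omega_I$, and is therefore an isomorphism of $\Omega^*(E)$ onto the weight zero part of $F_*\Omega^*(H)$. It identifies $C(K)$ with $K^{(0)}$, and we conclude by Lemma \ref{weights}.

(ii) On a framed chart $H=F^*E$ and $s_i=\nabla_i^{can}$. Thus $H^{(w)}=t^wE$ for $0\le w_i\le p-1$, and $H^{(0)}=E$. Multiplication by $t_i$ raises $w_i$ by one, and $\nabla_j$ preserves weights. So the weight zero part of $t_{I-J}\nabla_JH$ is
$$
t_{I-J}\nabla_J\big(t_{I-J}^{p-1}E\big)=t'_{I-J}\vartheta_JE=t'_{I-J}\theta_JE .
$$
By \eqref{int}, the weight zero part of $H_I$ is $E_I$. As $u_IE_I=E_I$, the claim follows from (i).
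\end{proof}

\begin{theorem}\label{comparison}
Let $M$ be a splitting module of order $m$, let $H$ be a connection of level $\le\ell\le m$, and let $K\subset\Omega^*(H)$ be a Cartan subcomplex.
\begin{itemize}
\item[(i)] If $H^i(X',\sG)=0$ for all coherent $\sG$ and all $i>m-\ell+1$, then $C(K)\cong F_*K$ in $D(X')$.
\item[(ii)] If $0\le b-a\le m-\ell$, then $\tau_{[a,b]}C(K)\cong\tau_{[a,b]}F_*K$ in $D(X')$.
\end{itemize}
The isomorphisms can be chosen functorially in the pair $(H,K)$.
\end{theorem}

\begin{proof}
\emph{Step 1: lifting $\gamma$.} We show by induction on $s\le m$ that the image of $\gamma$ in $H^0(X',\sH^0(\sP_{m-s}))$ lifts to a class
$$
\gamma_s\in\HH^0(X',\tau_{[-s,0]}\sP_{m-s}).
$$
Take $\gamma_0=\gamma$. The obstruction to lifting $\gamma_s$ to $\tau_{[-s-1,0]}\sP_{m-s}$ lies in
$$
H^{s+2}\big(X',\sH^{-s-1}(\sP_{m-s})\big).
$$
By Lemma \ref{transition} it becomes zero after reduction to $\sP_{m-s-1}$. This gives $\gamma_{s+1}$. From now on $s=m-\ell$.

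\emph{Step 2: proof of} (i). The successive obstructions to lifting $\gamma_s$ to the bounded complex $\tau_{\le0}\sP_\ell$ lie in coherent cohomology groups of degree $\ge s+2$, which vanish. We obtain a morphism $\sO_{X'}\to\sP_\ell$ in $D(X')$. With \eqref{pairing} it gives
$$
C(K)\to\sP_\ell\otimes^LC(K)\to\sP_\ell\otimes C(K)\to F_*K .
$$
On a framed chart this morphism has the same effect on cohomology sheaves as $\varphi$. So it is an isomorphism by Proposition \ref{Cartier}.

\emph{Step 3: proof of} (ii). The pairing restricts to a morphism of complexes
$$
\tau_{\le0}\sP_\ell\otimes\tau_{\le b}C(K)\to\tau_{\le b}F_*K .
$$
Here $P(x)$ has degree $<a$ if $x$ has degree $<a$, and also if $P$ has degree $<-s$, because $b-s\le a$. Now $\tau_{[a,b]}$ is the quotient of $\tau_{\le b}$ by the subcomplex generated by the terms of degree $<a$. So the pairing descends to
$$
\tau_{[-s,0]}\sP_\ell\otimes\tau_{[a,b]}C(K)\to\tau_{[a,b]}F_*K .
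$$
We conclude as in Step 2, using $\gamma_s$. Functoriality holds because the chosen classes do not depend on $(H,K)$.
\end{proof}

\begin{corollary}\label{comparison int}
Theorem A holds.
\end{corollary}

\begin{proof}
Apply Theorem \ref{comparison} with $M=C^{-1}(R_{p-1})$ and $K=\Omega^*_{int}(H)$, and use Proposition \ref{Cartier}(ii). Coherent cohomology vanishes in degrees $>n$.
\end{proof}

\begin{remark}
Theorem \ref{comparison} also covers the intersection complex of a connection with non-nilpotent residues. In that case $C(\Omega^*_{int}(H))$ may differ from $\Omega^*_{int}(C(H))$. For $H=(\sO_X(D),d)$ on a curve, the first is the logarithmic Higgs complex of $(\sO_{X'},0)$, while the second has no poles.
\end{remark}

\section{$E_1$-degeneration and vanishing theorems}

From now on we identify $X'$ with $X$ as schemes, as in \cite[\S4]{SZ}, so that $F$ is the absolute Frobenius. Let $X$ be proper, and put $h^i(K)=\dim\HH^i(X,K)$.

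Let $E$ be a Higgs bundle of level $\le\ell$ with $n+\ell\le p$. Let $K\subset\Omega^*(C^{-1}E)$ be a Cartan subcomplex, $Fil$ a Griffiths transverse filtration on $C^{-1}E$, and $L$ a line bundle. Theorem \ref{comparison}(i), the projection formula and the spectral sequence of $Fil$ give
\begin{equation}\label{step}
h^i(C(K)\otimes L)=h^i(K\otimes L^p)\le h^i(Gr\,K\otimes L^p).
\end{equation}

\subsection{Periodic bundles}
A Higgs--de Rham flow \cite{LSZ} is a sequence of graded Higgs bundles $E_j$ and filtered connections $H_j$ with $H_j=C^{-1}E_j$ and $E_{j+1}=Gr\,H_j$. The periodic Higgs and de Rham bundles are the terms of periodic flows \cite[Definition 4.1]{SZ}. The intersection adaptedness theorem \cite[Theorem 4.12]{SZ} states that
$$Gr\,\Omega^*_{int}(H)=\Omega^*_{int}(Gr\,H)$$
for every periodic de Rham bundle $H$.

\begin{theorem}\label{periodic}
Consider a periodic flow whose Higgs terms have level $\le\ell$, with $n+\ell\le p$. Then the spectral sequence of every $\Omega^*_{int}(H_j)$ degenerates at $E_1$. If $L$ is ample, then $\HH^i(X,\Omega^*_{int}(E_j)\otimes L)=0$ for $i>n$.
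\end{theorem}

\begin{proof}
We argue as in \cite[\S4.3]{SZ}. By \eqref{step} and adaptedness,
$$
h^i(\Omega^*_{int}(E_j)\otimes L)=h^i(\Omega^*_{int}(H_j)\otimes L^p)\le h^i(\Omega^*_{int}(E_{j+1})\otimes L^p).
$$
For $L=\sO_X$, periodicity forces equality for all $i$ and $j$, which is the degeneration. For $L$ ample, iterate the inequality and apply Serre vanishing to the finitely many complexes $\Omega^*_{int}(E_j)$.
\end{proof}

\subsection{Semistable bundles}\label{ss}
Adaptedness fails for preperiodic bundles. On $(\mathbb P^1,0+\infty)$, take $H=\sO^2$ with the trivial filtration and $\nabla=d+N\,d\log t$, where $N\ne0$ is a nilpotent matrix. Then $Gr\,H=(\sO^2,0)$ is periodic, but $Gr\,\Omega^1_{int}(H)$ contains forms with poles and $\Omega^1_{int}(Gr\,H)$ does not. We shall therefore carry a residue datum along the flow.

Let $k$ be algebraically closed, $D$ a simple normal crossing divisor, and $\sO(1)$ a very ample line bundle on $X$, used to define degrees. Let $E$ be a slope semistable Higgs bundle of rank $r\le p$ whose Chern classes vanish in $\mathbb Q_l$-cohomology, $l\ne p$. We use the following result, which builds on \cite{LSZ}.

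\begin{theorem}[Langer {\cite[Theorems 1.2, 1.3, 1.5, 2.2]{La2}}]\label{flow}
Put $H_{-1}=E$, viewed as a $0$-connection. There are Griffiths transverse filtrations by subbundles on the successive terms $H_j$, $j\ge-1$, of the sequence
$$
E_{j+1}=Gr\,H_j,\qquad H_{j+1}=C^{-1}E_{j+1},
$$
such that the $E_j$ are semistable graded Higgs bundles with vanishing Chern classes. They form a bounded family.
\end{theorem}

Let $Y$ be a connected component of some $D_I$. If $W\subset H_j|_Y$ is invariant, then so is $Gr\,W\subset E_{j+1}|_Y$. If $W\subset E_j|_Y$ is invariant, the gluing maps of $C^{-1}E_j$ preserve $F_Y^*W$ and act unipotently on it. So the local copies of $F_Y^*W$ glue to an invariant subsheaf $C^{-1}W\subset H_j|_Y$. We have
\begin{equation}\label{det}
\det Gr\,W=\det W,\qquad\det C^{-1}W=(\det W)^p .
\end{equation}
For a subsheaf $W$ of rank $s$ of a vector bundle $G$ on $Y$, let $\pi_W:\det W\to\bigwedge^sG$ be the Pl\"ucker map. The next lemma strengthens the semistability of boundary restrictions proved in \cite[Theorem 0.1]{La2}.

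\begin{lemma}\label{plucker}
Let $\dim Y>0$, and let $W$ be an invariant subsheaf of some $E_j|_Y$ or $H_j|_Y$. Then $\deg W+\ord_y\pi_W\le0$ for every closed point $y\in Y$.
\end{lemma}

\begin{proof}
Call this number $\delta(W)$. By \eqref{det}, and since $\pi_{C^{-1}W}$ is locally $F_Y^*\pi_W$, we have $\delta(C^{-1}W)=p\,\delta(W)$.

Let $W\subset H_j|_Y$ have rank $s$, and put $c=\sum_aa\rank Gr^aW$. Then $\pi_W$ takes values in the subbundle $Fil^c\bigwedge^sH_j|_Y$, and $\pi_{Gr\,W}$ is its projection to $Gr^c$. It suffices to check this outside codimension two, where all the $Gr^aW$ are locally free and it is clear. Hence $\delta(Gr\,W)\ge\delta(W)$.

By boundedness there is $e\ge0$ such that all $E_j^\vee(e)$ are globally generated. For $W\subset E_j|_Y$ of rank $s$, some map $\bigwedge^sE_j|_Y\to\sO_Y(se)$ does not kill $\pi_W$. The composite defines an effective divisor of degree $se\deg Y-\deg W$, whose multiplicity at $y$ is at least $\ord_y\pi_W$. Multiplicity is at most degree, so $\delta(W)\le re\deg Y$.

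If $\delta(W)$ were positive, moving $W$ along the flow would violate this bound.
\end{proof}

\begin{lemma}\label{subbundles}
Let $\dim Y>0$.
\begin{itemize}
\item[(i)] The image of $\res_I$ on $E|_Y$ is a subbundle of degree zero.
\item[(ii)] If $W\subset H_j|_Y$ is an invariant subbundle of degree zero, then so is $Gr\,W\subset E_{j+1}|_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The kernel and the image are invariant, and their degrees add up to $\deg E|_Y=0$. By Lemma \ref{plucker}, both have degree zero and nowhere vanishing Pl\"ucker maps. The Pl\"ucker map of the kernel defines a subbundle which agrees with the kernel generically. Both are saturated, so they are equal. The image is therefore locally free. As its Pl\"ucker map has no zero, it is a subbundle.

(ii) We have $\deg Gr\,W=0$, so $\pi_{Gr\,W}$ has no zero. With $c$ as in the previous proof, this means that the line $\bigwedge^sW(y)$ never lies in $Fil^{c+1}$. Equivalently,
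$$
\sum_{a\ge1}\dim\big(W(y)\cap Fil^a(y)\big)=c\qquad\text{for all }y\in Y.
$$
Each summand is upper semicontinuous, hence constant. So the maps $W\to(H_j/Fil^a)|_Y$ have constant rank, and $Gr\,W$ is a subbundle.
\end{proof}

\begin{theorem}\label{semistable}
If $n+r\le p+1$ and $L$ is ample, then $\HH^i(X,\Omega^*_{int}(E)\otimes L)=0$ for $i>n$.
\end{theorem}

\begin{proof}
On strata of dimension zero every subsheaf is a subbundle, and we ignore degrees there. By Lemma \ref{subbundles}(i) and Proposition \ref{residue data}(i), we have $\Omega^*_{int}(E)=\Omega^*(E,V)$ for a residue datum $V$ of degree zero on every stratum.

Suppose that $V^j$ is a residue datum of degree zero for $E_j$. Then $C^{-1}V^j$ is one for $H_j$, because on a chart the residues of $H_j$ are the Frobenius pullbacks of those of $E_j$. By Proposition \ref{Cartier}(i) and the faithful flatness of Frobenius on each $D_J$,
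$$
C\big(\Omega^*(H_j,C^{-1}V^j)\big)=\Omega^*(E_j,V^j).
$$
By Lemma \ref{subbundles}(ii) and Proposition \ref{residue data}(ii), we can thus define residue data of degree zero by $V^0=Gr\,V$ and $V^{j+1}=Gr\,C^{-1}V^j$. Put $K_j=\Omega^*(E_j,V^j)$. The $E_j$ have level $\le r-1$, so Proposition \ref{residue data}(ii) and \eqref{step} give
$$
h^i(\Omega^*_{int}(E)\otimes L)\le h^i(K_0\otimes L)\le h^i(K_1\otimes L^p)\le h^i(K_2\otimes L^{p^2})\le\cdots .
$$

The sheaves $E_j|_{D_J}/V^j_J$ are locally free quotients of degree zero of members of a bounded family. So they are bounded, by Grothendieck's lemma \cite[Lemme 2.5]{Gr}. Kernels of maps between members of bounded families are bounded \cite[Proposition 1.2]{Gr}. By \eqref{kernel}, the sheaves $K_j^a$ are therefore bounded. Hence $H^b(X,K_j^a\otimes L^{p^j})=0$ for $b>0$ and $j\gg0$. Since $K_j$ lies in degrees $\le n$, the theorem follows.
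\end{proof}

Theorem C(ii) over a perfect field follows by extension of scalars.

\section{Optimality}

In this section $k=\overline{\F}_p$ and $D=\emptyset$, so that $\Omega^*_{int}=\Omega^*$. We call a smooth projective variety, a morphism, a smooth divisor or a line bundle \emph{lifted} if it is given as the reduction of such an object over $W(k)$.

\subsection{A Shimura surface}
Choose a real quadratic field in which $p$ is inert, and a totally indefinite quaternion division algebra $B$ over it which is split at $p$. Let $\sO_B$ be a maximal order. Consider the PEL moduli scheme over $W(k)$ of abelian fourfolds with $\sO_B$-action, a polarization of degree prime to $p$, and a sufficiently small level structure prime to $p$. It is smooth and projective of relative dimension two \cite[\S5]{Ko}. Let $S$ be a connected component of its special fibre, $f:A\to S$ the universal abelian scheme, and $\epsilon$ the zero section. All of these are lifted.

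We have $\sO_B\otimes W(k)\cong M_2(W(k))\times M_2(W(k))$. Choose idempotents $e_1,e_2$ of rank one in the two factors which are exchanged by the Frobenius of $W(k)$. Then $\sV_j=e_jH^1_{dR}(A/S)$ is a filtered connection of rank two, and $N_j=Fil^1\sV_j$ is a lifted line bundle. The polarization identifies $\sV_j/N_j$ with $N_j^{-1}$. We use three known facts.
\begin{itemize}
\item[(a)] The Higgs fields $\kappa_j:N_j^2\to\Omega^1_S$ of $Gr\,\sV_j=N_j\oplus N_j^{-1}$ give the Kodaira--Spencer isomorphism $N_1^2\oplus N_2^2\cong\Omega^1_S$ \cite[Proposition 2.3.5.2]{Lan}.
\item[(b)] The line bundle $\det f_*\Omega^1_{A/S}=(N_1\otimes N_2)^2$ is ample \cite[Theorem 7.2.4.1]{Lan}.
\item[(c)] There is an isomorphism $C^{-1}Gr\,H^1_{dR}(A/S)\cong H^1_{dR}(A/S)$, natural in the lifted abelian scheme. This is \cite[Theorem 3.8]{OV} for the first direct image of $\sO_A$.
\end{itemize}
As $C^{-1}$ is Frobenius semilinear over $k$, fact (c) gives
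\begin{equation}\label{period two}
C^{-1}Gr\,\sV_1\cong\sV_2,\qquad C^{-1}Gr\,\sV_2\cong\sV_1 .
\end{equation}
In particular $\sV_2$ has a horizontal subbundle $N_1^{-p}$ with quotient $N_1^p$. The composite
$$
\mathrm{Ha}:N_2\to\sV_2\to N_1^p
$$
is a partial Hasse invariant. It is nonzero, since otherwise $N_2$ would be horizontal, contrary to (a). Put $\kappa=\kappa_1\in H^0(S,N_1^{-2}\otimes\Omega^1_S)$. We use the same letters for the pullbacks of $N_j$, $\sV_j$ and $\kappa$ to varieties over $S$.

\begin{lemma}\label{nu}
The inclusion $f^*N_1\subset\Omega^1_{A/S}$ lifts to a map $\nu:f^*N_1\to\Omega^1_A/f^*N_1^2$ whose pullback along $\epsilon$, as a map $N_1\to\Omega^1_S/N_1^2$, is zero.
\end{lemma}

\begin{proof}
Let $\sG\subset\Omega^1_A/f^*N_1^2$ be the preimage of $f^*N_1$. It is an extension of $f^*N_1$ by $f^*(\Omega^1_S/N_1^2)$. The connecting map $N_1\to R^1f_*\sO_A\otimes\Omega^1_S/N_1^2$ is the Kodaira--Spencer map on $N_1$, taken modulo $N_1^2$. So it is zero. Hence $\sG=f^*f_*\sG$, and the extension is the pullback by $f$ of its restriction to the zero section. That restriction is split by the pullback of forms $\epsilon^*\sG\to\Omega^1_S/N_1^2$. Let $\nu$ be the resulting splitting.
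\end{proof}

\subsection{Trading level for dimension}
We need the covering trick of Bloch--Gieseker \cite{BG} over $W(k)$.

\begin{lemma}\label{cover}
Let $Z\subset Y$ be a lifted smooth divisor in a lifted variety, and let $d$ be prime to $p$. There is a lifted, finite, surjective and generically \'etale morphism $\pi:Y'\to Y$ of smooth projective varieties with $\pi^*Z=dZ'$ for a lifted smooth divisor $Z'$.
\end{lemma}

\begin{proof}
Choose a lifted line bundle $Q$ such that $Q^d(Z)$ is very ample and has no $H^1$. Take $\dim Y+1$ sections of it whose divisors, together with $Z$, have simple normal crossings, and lift them. They define a lifted morphism $Y\to\mathbb P^{\dim Y}$. Pull it back along $[x_i]\mapsto[x_i^d]$. Locally this adjoins $d$-th roots of units and of coordinates transversal to $Z$. So the result is smooth, $Z$ stays smooth, and $\sO(Z)$ becomes a $d$-th power. Now take the cyclic cover of degree $d$ branched along $Z$, and a connected component of it.
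\end{proof}

\begin{proposition}\label{tower}
For every $q\ge0$ there are a lifted variety $Y$ of dimension $q+2$, a lifted morphism $Y\to S$, a lifted ample line bundle $L$ on $Y$, and a section
$$
0\ne\sigma\in H^0\big(Y,N_1^{p-1-q}\otimes\Omega_Y^{q+1}\otimes L^{-1}\big)\quad\text{with}\quad\kappa\wedge\sigma=0 .
$$
\end{proposition}

\begin{proof}
For $q=0$ take $Y=S$, $L=N_1\otimes N_2$ and $\sigma=\mathrm{Ha}\cdot\kappa$. Suppose that $(Y,L,\sigma)$ is given for $q$.

\emph{Step 1.} Let $A_Y=A\times_SY$. The form $\nu$ is defined modulo $\kappa$, and $\kappa\wedge\sigma=0$. So
$$
\sigma'=\sigma\wedge\nu\in H^0\big(A_Y,N_1^{p-2-q}\otimes\Omega^{q+2}_{A_Y}\otimes L^{-1}\big)
$$
is well defined, and $\kappa\wedge\sigma'=0$. It is nonzero, because $\sigma$ comes from $Y$ and $\nu$ has nonzero image in $\Omega^1_{A_Y/Y}$. By Lemma \ref{nu}, its pullback to the zero section vanishes.

\emph{Step 2.} Blow up the zero section of $A_Y$, and let $Z$ be the exceptional divisor. The blow-up is lifted, and it is smooth over $Y$ with integral fibres of dimension four. Embed its lifting in a projective space over $W(k)$. Let $Y_1$ be the intersection of the blow-up with three general hypersurfaces of large degree, and lift their equations. Then:
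\begin{itemize}
\item $Y_1$ is smooth of dimension $q+3$ and $Z_1=Z\cap Y_1$ is a smooth divisor, by Bertini's theorem.
\item The pullback of $\sigma'$ to $Y_1$ is nonzero. Indeed, a nonzero alternating $(q+2)$-form stays nonzero on a general subspace of dimension $q+3$, and every such subspace of a tangent space is tangent to some complete intersection of the chosen degrees.
\item All fibres of $Y_1\to Y$ are integral curves. This follows from three applications of \cite[Th\'eor\`eme 0.6(ii)]{Be}: given a flat projective family of geometrically integral Cohen--Macaulay varieties of dimension $\ge2$, a general hypersurface of large degree cuts an integral divisor on every member.
\end{itemize}
The divisor $Z_1$ has positive degree on these curves, since they are intersections of ample divisors in the fibres of the blow-up. So $Z_1$ is ample relative to $Y$. Choose $d\ge2$ prime to $p$ such that $L^d(Z_1)$ is ample on $Y_1$.

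\emph{Step 3.} Let $\pi:Y_2\to Y_1$ be given by Lemma \ref{cover}, with $\pi^*Z_1=dZ_2$. Then $L_2=L(Z_2)$ is a lifted ample line bundle on $Y_2$. By Step 1, the pullback of $\sigma'$ to $Z_1$ is zero. So locally $\sigma'=z\alpha+dz\wedge\beta$, where $z$ is an equation of $Z_1$. Since $d\ge2$, both $\pi^*z$ and $\pi^*dz$ are divisible by an equation of $Z_2$. Thus $\pi^*\sigma'$ is a section of $N_1^{p-2-q}\otimes\Omega^{q+2}_{Y_2}\otimes L_2^{-1}$. It is nonzero because $\pi$ is generically \'etale, and it is killed by $\kappa\wedge$.
\end{proof}

\subsection{The counterexamples}
Fix $0\le\ell\le p-1$. On any lifted variety over $S$, put
$$
H_j=\Sym^\ell\sV_j,\qquad E_j=Gr\,H_j\qquad(j=1,2).
$$
These have rank $\ell+1$. The functor $C^{-1}$ commutes with pullback along lifted morphisms \cite[Appendix]{La2}. By its exponential description, it also commutes with $\Sym^\ell$ on Higgs bundles of level $\le1$, since $\ell<p$. So \eqref{period two} gives $C^{-1}E_1\cong H_2$ and $C^{-1}E_2\cong H_1$. All four bundles are therefore periodic.

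\begin{theorem}\label{counterexample}
Let $n+\ell>p$. There are a lifted $n$-fold $X$ over $S$ and an ample line bundle $L$ on $X$ such that:
\begin{itemize}
\item[(i)] $h^{n-1}(\Omega^*(C^{-1}E_j))<h^{n-1}(\Omega^*(E_j))$ for $j=1$ or $j=2$;
\item[(ii)] $h^{n-1}(\Omega^*(H_1))<h^{n-1}(\Omega^*(Gr\,H_1))$;
\item[(iii)] $\HH^{n+1}(X,\Omega^*(E_1)\otimes L)\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $(Y,L,\sigma)$ from Proposition \ref{tower} with $q=p-1-\ell$, so that $\dim Y=p+1-\ell\le n$. We can raise the dimension by one: replace $Y$ by $Y\times\Gamma$ for a lifted curve $\Gamma$ of genus two, $L$ by $L\boxtimes\Omega^1_\Gamma$, and $\sigma$ by its product with the identity of $\Omega^1_\Gamma$. So we may assume that $\dim Y=n$ and
$$
0\ne\sigma\in H^0(Y,N_1^\ell\otimes\Omega_Y^{n-1}\otimes L^{-1}),\qquad\kappa\wedge\sigma=0 .
$$
Let $d\gg0$ be prime to $p$, let $\Delta\in|L^d|$ be a lifted smooth divisor, and let $\pi:X\to Y$ be the cyclic cover of degree $d$ branched along $\Delta$. We write $L$ also for $\pi^*L$.

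(iii) We have $E_1=N_1^\ell\oplus N_1^{\ell-2}\oplus\dots\oplus N_1^{-\ell}$. The Higgs field maps each summand to the next by a nonzero scalar multiple of $\kappa$. In particular $E_1$ is self-dual. The complex
$$
N_1^\ell\otimes\Omega^{n-1}\longrightarrow N_1^{\ell-2}\otimes\Omega^n,
$$
placed in degrees $n-1$ and $n$, is a direct summand of $\Omega^*(E_1)$. (The second term is omitted if $\ell=0$.) So $\pi^*\sigma$ defines a nonzero class in $\HH^{n-1}(X,\Omega^*(E_1)\otimes L^{-1})$. Serre duality gives (iii).

(ii) We use the cyclic cover method of Esnault--Viehweg. By \cite[Lemma 3.16]{EV}, one of the $\mu_d$-eigenspaces of the filtered complex $\pi_*\Omega^*(H_1)$ is
$$
K=H_1\otimes L^{-1}\otimes\Omega^*_Y(\log\Delta),
$$
where the connection has residue $1/d$ along $\Delta$. As in (iii), the section $\sigma$ shows that $\HH^{n-1}(Y,Gr\,K)\ne0$. So it suffices to prove that $\HH^{n-1}(Y,K)=0$.

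The residue is invertible, so $K/K(-\Delta)$ is acyclic by \eqref{cartan formula}. Put $G=H_1\otimes L^{-1}$. Since $d\gg0$, Serre's theorem gives $H^b(Y,\Omega^a_Y\otimes G(-c\Delta))=0$ for $b<n$, all $a$ and all $c\ge1$. Hence $H^b(\Delta,\Omega^a_Y|_\Delta\otimes G(-c\Delta))=0$ for $b<n-1$. By induction on $a$, the exact sequences
$$
0\to\Omega_\Delta^{a-1}(-\Delta)\to\Omega^a_Y|_\Delta\to\Omega^a_\Delta\to0
$$
give $H^b(\Delta,\Omega^a_\Delta\otimes G(-c\Delta))=0$ for $a+b<n-1$ and $c\ge1$. The residue sequences
$$0\to\Omega^a_Y\to\Omega^a_Y(\log\Delta)\to\Omega^{a-1}_\Delta\to0$$
then give $H^b(Y,K^a(-\Delta))=0$ for $a+b<n$. Thus $\HH^{n-1}(Y,K)=\HH^{n-1}(Y,K(-\Delta))=0$.

(i) The spectral sequence of $H_2$ gives $h^{n-1}(\Omega^*(H_2))\le h^{n-1}(\Omega^*(E_2))$. Add this to (ii), and use $H_1\cong C^{-1}E_2$ and $H_2\cong C^{-1}E_1$.
\end{proof}

\section{Application}

In \cite[\S5]{SZ}, Saito's vanishing theorem for intersection complexes is proved by reduction modulo $p$ for variations of Hodge structure of geometric origin. Theorem \ref{semistable} removes the need for a geometric origin, and for a variation of Hodge structure.

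\begin{corollary}
Let $X$ be a smooth complex projective variety, $D$ a simple normal crossing divisor and $L$ an ample line bundle. Let $(E,\theta)$ be a slope semistable logarithmic Higgs bundle with vanishing rational Chern classes. Then $\HH^i(X,\Omega^*_{int}(E,\theta)\otimes L)=0$ for $i>\dim X$.
\end{corollary}

\begin{proof}
Spread the data out over an integral scheme $T$ which is smooth over $\mathbb Z$. Semistability is an open condition, so after shrinking $T$ the Higgs bundles on all closed fibres are semistable, as in \cite{Ar}. Their Chern classes vanish. The closed fibres lift to $W_2$ because $T$ is smooth, and we may assume that their characteristics exceed $\dim X+\rank E$.

By generic flatness, we may also assume that $\Omega^*/\Omega^*_{int}$ is flat over $T$. Then $\Omega^*_{int}$ is flat over $T$ and commutes with restriction to the fibres \cite[Lemma 2.9]{SZ}. The result follows from Theorem \ref{semistable} by semicontinuity.
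\end{proof}

\end{document}
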